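\documentclass[twocolumn,aps,pra,eqsecnum,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\Nd}{\mathcal{N}_\delta}
\newcommand{\Nr}{\mathcal{N}_3}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Radiative, Recoil and Hyperfine Corrections to the Mollow Spectrum
beyond Order $\alpha(Z\alpha)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mollow sidebands of hydrogen have been predicted with a relative
uncertainty of $6\times10^{-7}$ [J. Evers, U. D. Jentschura, and C. H. Keitel,
quant-ph/0403202]. The limit was set by two nonlogarithmic terms of order
$\alpha(Z\alpha)^2$, one of which had not been calculated. We evaluate the
one-loop self-energy of the laser-dressed states without a rotating-wave or
two-level truncation. To first order in the Rabi frequency and the detuning, it
consists of the bare Lamb shifts and the on-shell correction to the transition
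amplitude. The additional dynamic correction found previously is a
gauge-dependent part of this amplitude and must not be added to it, so that no
unknown constant remains. For the closed $1S$--$2P_{3/2}$ transition in
circularly polarized light, we then calculate the terms of relative order
$\alpha(Z\alpha)^3$, $(Z\alpha)^4$ and $(Z\alpha)^2m/M$, the hyperfine
correction, and the term cubic in the laser field. At a Rabi frequency of
100~GHz, the estimated uncertainty of the sideband frequency is reduced from
60~kHz to 0.3~kHz.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{intro}

Precision tests of bound-state quantum electrodynamics (QED) mostly concern the
energies of stationary states. A strongly driven atom offers a different
observable. Its fluorescence spectrum has two sidebands~\cite{Mo1969}, whose
distance from the laser frequency is the splitting of the dressed
states~\cite{CT1992}. This splitting depends on a transition amplitude. A
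frequency measurement can therefore give access to radiative corrections that
otherwise appear only in lifetimes and line strengths.

Radiative shifts of dressed states were studied early on by
Kryuchkov~\cite{Kr1982}. Jentschura, Evers, Haas and
Keitel~\cite{JEHK,JeKe2004} later found a correction
$\Omega\to\Omega(1-\mathcal C)$ to the Rabi frequency, with
\begin{equation}
\label{Cold}
\mathcal C=\frac{\alpha}{\pi}\ln[(Z\alpha)^{-2}]\,
\frac{\langle\bm p^2\rangle_g+\langle\bm p^2\rangle_e}{m^2}\,.
\end{equation}
They interpreted it as an effect specific to the dressed states. Evers,
Jentschura and Keitel~\cite{EJK} combined this term with the relativistic and
radiative corrections to the dipole moment~\cite{IvKa1996,SPC} and with the
light shifts. For hydrogen $1S$--$2P$ and a Rabi frequency near 100~GHz, they
predicted the sideband positions with an uncertainty of 60~kHz. The same scheme
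was applied to $1S$--$3P$ in Ref.~\cite{JEK}. To our knowledge, these remain
the most complete predictions.

Two constants limited their accuracy. The nonlogarithmic part of $\mathcal C$
was only estimated. The nonlogarithmic correction to the dipole moment was
given a 20\% error, because the analytic and numerical results of Sapirstein,
Pachucki and Cheng~\cite{SPC} disagreed. The numerical calculation has since
been repeated with higher accuracy by Kozlov {\em et al.}~\cite{Ko2024}.

In this article we remove both limitations and go on to the next orders. We
show that the complete dressed-state self-energy reproduces the on-shell
amplitude of Ref.~\cite{SPC}, and that $\mathcal C$ is a gauge-dependent piece
of this amplitude. We then derive the correction of order $\alpha(Z\alpha)^3$.
It accounts for most of the difference between the analytic result and the
low-$Z$ data of Ref.~\cite{Ko2024}. We also include a magnetic coupling of
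order $(Z\alpha)^2$ that was omitted in Ref.~\cite{EJK}, together with recoil,
hyperfine and higher-order laser effects. Finally, the linearly polarized
configuration of Ref.~\cite{EJK} is not a two-level system at the quoted
intensity. We therefore give our numerical results for a fine-structure and
hyperfine component that is closed by symmetry.

Section~\ref{mollow} defines the transition and the sideband frequency. In
Sec.~\ref{calc} we treat the dressed self-energy (Sec.~\ref{self}), the
detuning (Sec.~\ref{detuning}) and the Rabi frequency (Sec.~\ref{rabi}).
Numerical data follow in Sec.~\ref{num}, and Sec.~\ref{disc} contains the
discussion.

\section{MOLLOW SPECTRUM}
\label{mollow}

We set $\hbar=c=\epsilon_0=1$. The electron has charge $q$ and mass $m$, the
nucleus has mass $M$, the reduced mass is $\mu$, and $\xi=m/M$. We keep $Z$ to
identify orders, but the recoil and hyperfine terms are calculated for $Z=1$.
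Atomic units (a.u.) are those of length $1/(\mu Z\alpha)$ and energy
$\mu(Z\alpha)^2$.

We first explain the choice of transition. Linearly polarized light couples
$|1S,m_j\rangle$ to both $2P_{1/2}$ and $2P_{3/2}$, with Rabi frequencies
$|\Omega_{3/2}|=\sqrt2\,|\Omega_{1/2}|$. These levels are only 11~GHz apart.
Restrict the Hamiltonian to the ground state and the superposition of the two
upper states to which it couples. The variational principle then shows that the
outermost quasi-energies differ by at least
$(\Omega_{1/2}^2+\Omega_{3/2}^2)^{1/2}$. For the two examples of
Ref.~\cite{EJK} this bound is 172.7~GHz and 122.1~GHz, whereas the two-level
treatment gives 100.57~GHz.

We use instead the stretched-state configuration familiar from experiments on
sodium~\cite{GWE1977},
\begin{subequations}
\begin{align}
|g\rangle&=|1S_{1/2},F=1,m_F=1\rangle\,,\\
|e\rangle&=|2P_{3/2},F=2,m_F=2\rangle\,,\\
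\bm E&=\mathcal E\,{\rm Re}\big[\bm\epsilon\,
{\rm e}^{{\rm i}\omega_{\rm L}(z-t)}\big]\,,\qquad
\bm\epsilon=\frac{\hat{\bm x}+{\rm i}\hat{\bm y}}{\sqrt2}\,.
\end{align}
\end{subequations}
The sum of $F_z$ and the number $N$ of laser photons is conserved. The state
$g$ is the only $n=1$ state with $m_F=1$, and $e$ is the only $n=2$ state with
$m_F=2$. Hence
\begin{equation}
|1\rangle=|g,N+1\rangle\,,\qquad |2\rangle=|e,N\rangle
\end{equation}
mix resonantly with no other bound state, even if the Rabi frequency exceeds
the fine structure. Electric dipole decay returns $e$ to $g$ only.

With $x_+=\bm\epsilon\cdot\bm r$, the lowest-order quantities are
\begin{gather}
d_0=\langle e|x_+|g\rangle=\frac{2^7\sqrt2}{3^5\,\mu Z\alpha}\,,\qquad
\Omega_0=|q|\,\mathcal E\,d_0\,,\nonumber\\
\omega_0=\tfrac38\,\mu(Z\alpha)^2\,.
\end{gather}
The detuning $\Delta$ is measured from the physical resonance, which includes
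the Lamb shift and the hyperfine shift. For finite $M$, both $\mathcal E$ and
$\Delta$ refer to the frame in which absorption reverses the momentum of the
atom. As in Ref.~\cite{EJK}, we work at fixed detuning and do not average over
atomic motion. We expand in $\eta=\Omega_0/\omega_0$ and count
$\Delta/\omega_0$ as being of the same order.

Section~\ref{calc} yields a corrected Rabi frequency $\Omega$, a corrected
detuning $\Delta_c$ and an ionization rate $\Gamma_I$ of the upper state. Let
$\Gamma$ be the spontaneous decay rate and $\Gamma_t=\Gamma+\Gamma_I$. In the
optical Bloch equations we put $\varrho=\rho_{ee}+\rho_{gg}$,
$w=\rho_{ee}-\rho_{gg}$ and $u+{\rm i}v=2\rho_{eg}$. A solution proportional to
$\exp[(s-\Gamma_t/2)t]$ satisfies
\begin{align}
(s-\tfrac12\Gamma)\,\varrho&=-\tfrac12\Gamma_I\,w\,,\nonumber\\
(s+\tfrac12\Gamma)\,w&=-(\Gamma+\tfrac12\Gamma_I)\,\varrho-\Omega v\,,
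\nonumber\\
s\,u&=-\Delta_c v\,,\qquad s\,v=\Delta_c u+\Omega w\,.
\end{align}
Elimination gives
\begin{equation}
(s^2+\Delta_c^2)(s^2-\tfrac14\Gamma_t^2)+\Omega^2s\,(s-\tfrac12\Gamma)=0\,.
\end{equation}
By the quantum regression theorem, the roots determine the poles of the
fluorescence spectrum. We define $\Omega_{\rm R}^2=\Omega^2+\Delta_c^2$ and
$b=\Omega^2/\Omega_{\rm R}^2$. Iteration from $s={\rm i}\Omega_{\rm R}$ gives
the first-order term $-b\Gamma/4$. In second order the sideband poles lie at
$\omega_{\rm L}\pm\nu$, with
\begin{equation}
\label{nu}
\nu=\Omega_{\rm R}-\frac{b\,(4\Gamma_t^2-3b\,\Gamma^2)}{32\,\Omega_{\rm R}}
+\mathcal O\Big(\frac{\Gamma_t^4}{\Omega_{\rm R}^3}\Big)\,.
\end{equation}
We quote $\nu$, the frequency returned by a fit of the line shape. The
intensity maxima considered in Ref.~\cite{EJK} are displaced from it by a
line-shape effect of order $\Gamma^2/\Omega$.

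\section{CALCULATION OF THE RELATIVISTIC AND RADIATIVE CORRECTIONS}
\label{calc}

\subsection{Self--Energy of the Dressed States}
\label{self}

\subsubsection{All Orders in the Laser Field}

In this subsection the nucleus is static. Let $H=\bm p^2/2m+V$ with
$V=-Z\alpha/r$, and let
\begin{equation}
K=K_0+\cV\,,\quad K_0=H+\omega_{\rm L}a^\dagger a\,,\quad
\cV=-q\,\bm r\cdot\bm E_{\rm L}\,,
\end{equation}
where $\bm E_{\rm L}$ is the field of the highly occupied laser mode. We retain
all atomic levels and the counter-rotating terms. A dressed state obeys
$K\Phi=\varepsilon\Phi$, with outgoing waves in the ionization channels, and we
write $A=K-\varepsilon$.

We separate the virtual photons at an energy $\Lambda$ with
$m(Z\alpha)^2\ll\Lambda\ll m$. Photons above $\Lambda$ generate the local
operators of Sec.~\ref{rad}. Those below $\Lambda$ shift the quasi-energy by
$\delta\varepsilon=\langle\Phi|\Sigma(\varepsilon)|\Phi\rangle$, where
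\begin{equation}
\label{Sigma}
\Sigma(\varepsilon)=\kappa\int_0^\Lambda\!dk\;
p^i\Big[1-\frac{k}{A+k-{\rm i}0}\Big]p^i\,,\quad
\kappa=\frac{2\alpha}{3\pi m^2}\,.
\end{equation}
The first term in the bracket is the mass counterterm.

Since $\cV$ commutes with $\bm r$, one has
\begin{equation}
\label{pr}
\bm p\,|\Phi\rangle={\rm i}m\,A\,\bm r\,|\Phi\rangle\,.
\end{equation}
We insert this relation in the second term of Eq.~(\ref{Sigma}) and use
\begin{equation}
-\frac{kA^2}{A+k}=-\frac{k^3}{A+k}+k^2-kA\,.
\end{equation}
The first term on the right is the self-energy in the length form, which is
used in Refs.~\cite{JEHK,JeKe2004}. The second is the dipole self-interaction
that belongs to this form. The third is a constant, because
$\langle r^iAr^i\rangle=3/(2m)$. The velocity and length forms thus agree,
provided that $\Phi$ and $A$ belong to the full operator $K$.

Integration over $k$ gives
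$\delta\varepsilon=\kappa\langle p^iA\ln[\Lambda/(A-{\rm i}0)]\,p^i\rangle$.
Bethe's commutator argument~\cite{Be1947} carries over to $K$, because $\cV$ is
linear in $\bm r$:
\begin{equation}
\label{bethe}
\langle p^iAp^i\rangle=\tfrac12\langle\nabla^2(V+\cV)\rangle
=2\pi Z\alpha\,\langle\Phi|\delta^3(\bm r)|\Phi\rangle\,.
\end{equation}
To all orders in the laser field, the logarithm therefore multiplies only the
density at the nucleus. It is reproduced in full by the usual Lamb-shift
potential, which leaves no room for an additional term~(\ref{Cold}).

\subsubsection{Expansion in the Rabi Frequency and the Detuning}

The nonlogarithmic terms require an expansion in $\eta$. By Eq.~(\ref{pr}),
intermediate dressed states with small $A$ contribute in proportion to
$A^3\ln A$, so that no infrared logarithm occurs in first order.

Let $\varepsilon_{1,2}$ be the eigenvalues of $K_0$ for $|1\rangle$ and
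$|2\rangle$. Let $R=(\varepsilon-K_0)^{-1}$ with these two states removed. We
choose phases such that $\langle2|\cV|1\rangle=\Omega_0/2$. To first order,
\begin{subequations}
\begin{gather}
|\Phi\rangle=(1+R\cV)\big(c_1|1\rangle+c_2|2\rangle\big)\,,\\
\label{eig}
(\varepsilon-\varepsilon_1)\,c_1=\tfrac12\Omega_0c_2\,,\qquad
(\varepsilon-\varepsilon_2)\,c_2=\tfrac12\Omega_0c_1\,.
\end{gather}
\end{subequations}
We expand $\Sigma=\Sigma_0+\Sigma_1+\dots$ in powers of $\cV$. The operator
$\Sigma_0$ conserves $N$, and $\Sigma_1$ changes it by one. Denote the
bare-state self-energies by $L_{g,e}$ and their energy derivatives by
$L'_{g,e}$. Then
\begin{align}
\delta\varepsilon={}&c_1^2\,[L_g+(\varepsilon-\varepsilon_1)L_g']
+c_2^2\,[L_e+(\varepsilon-\varepsilon_2)L_e']\nonumber\\
&+2c_1c_2\,\langle2|\Sigma_1+\Sigma_0R\cV+\cV R\Sigma_0|1\rangle\,.
\end{align}
The two off-diagonal elements are equal by time-reversal symmetry.
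Equation~(\ref{eig}) turns both derivative terms into multiples of $c_1c_2$,
so that
\begin{subequations}
\label{main}
\begin{align}
\delta\varepsilon={}&c_1^2L_g+c_2^2L_e+c_1c_2\,\delta\Omega\,,\\
\label{dOmega}
\delta\Omega={}&\tfrac12\Omega_0\,(L_g'+L_e')+2\langle2|\Sigma_1|1\rangle
\nonumber\\
&+2\langle2|\Sigma_0R\cV+\cV R\Sigma_0|1\rangle\,.
\end{align}
\end{subequations}
This is the expectation value of a $2\times2$ matrix that does not depend on
the mixing angle. Its diagonal elements are the bare Lamb shifts, and its
off-diagonal element is $\delta\Omega/2$.

The three parts of Eq.~(\ref{dOmega}) are the derivative, vertex and
wave-function terms. Put $G_s=(H-E_s+k-{\rm i}0)^{-1}$ for $s=g,e$, and let
$\bar G_s$ be the reduced resolvent $1/(H-E_s)'$. The counterterm removes the
part linear in $\Lambda$, and otherwise
$\delta\Omega/\Omega_0=(\kappa/d_0)\int_0^\Lambda dk\,k\,f(k)$ with
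\begin{align}
\label{f}
f={}&-\tfrac12d_0\big[\langle g|p^iG_g^2p^i|g\rangle
+\langle e|p^iG_e^2p^i|e\rangle\big]\nonumber\\
&+\langle e|p^iG_e\,x_+G_g\,p^i|g\rangle
+\langle e|p^iG_ep^i\,\bar G_e\,x_+|g\rangle\nonumber\\
&+\langle e|x_+\bar G_g\,p^iG_gp^i|g\rangle\,.
\end{align}
This is, term by term, Eq.~(27) of Ref.~\cite{SPC}, which was derived for the
amplitude of spontaneous emission. The dressed-state self-energy thus contains
no further radiative correction of first order in $\eta$, with or without a
logarithm. The argument holds for any isolated dipole transition of a
one-electron atom.

The real parts of $L_g$ and $L_e$ may be included in $K_0$ from the start. This
changes $\delta\Omega$ only at two-loop order, and the remaining perturbation
is small compared with $\Omega_{\rm R}$. The Lamb shift therefore belongs
inside the square root that defines $\Omega_{\rm R}$, as was assumed in
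Ref.~\cite{EJK}. The imaginary parts determine the widths.

\subsubsection{Cancellation of the $\mathcal C$--Term}

To locate Eq.~(\ref{Cold}), we evaluate the logarithm of each part of
Eq.~(\ref{dOmega}) in both forms. The coefficient of $(2\alpha/3\pi)\ln\Lambda$
in $\Sigma$ is $p^iAp^i/m^2$ in the velocity form and $r^iA^3r^i$ in the length
form. We define
\begin{gather}
J_1=\langle\bm p^2\rangle_g+\langle\bm p^2\rangle_e\,,\qquad
J_2=\langle e|p^ix_+p^i|g\rangle/d_0\,,\nonumber\\
J_3=m\,\langle e|x_+\,\bm r\cdot\nabla V|g\rangle/d_0\,.
\end{gather}
On a bare state $|s\rangle$, with $A=H-E_s$, one has
$A\bm r|s\rangle=-{\rm i}\bm p|s\rangle/m$ and
$A^2\bm r|s\rangle=\nabla V|s\rangle/m$. These relations give the derivative
and vertex terms directly. For the wave-function terms we use
\begin{align}
p^iAp^i&=2\pi Z\alpha\,\delta^3(\bm r)+\tfrac12\{\bm p^2,A\}\,,\nonumber\\
r^iA^3r^i|s\rangle&=\big(p^iAp^i/m^2+A\,\bm r\cdot\nabla V/m\big)|s\rangle\,.
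\end{align}
A perturbation $\{A,O\}$ changes $|s\rangle$ by
$-(O-\langle O\rangle_s)|s\rangle$. We also need
$p^ix_+p^i=\frac12\{\bm p^2,x_+\}$ and the virial theorem
$m\langle\bm r\cdot\nabla V\rangle_s=\langle\bm p^2\rangle_s$.

\begin{table}[t]
\caption{\label{tabgauge}Coefficients of $\alpha\ln\Lambda/(\pi m^2)$ in
$\delta\Omega/\Omega_0$. The wave-function contribution of the contact term is
the same in both forms and is not shown.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Term & Velocity form & Length form\\
\hline
Derivative & $-\frac13J_1$ & $-J_1$\\
Vertex & $\frac23J_2$ & $\frac23J_2+\frac43J_3$\\
Wave function & $\frac13J_1-\frac23J_2$ & $J_1-\frac23J_2-\frac43J_3$\\
\hline
Sum & 0 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

The results are listed in Table~\ref{tabgauge}. In Refs.~\cite{JEHK,JeKe2004}
the laser couples only $g$ and $e$, in the rotating-wave approximation. Then
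$R\cV$ and $\langle2|\Sigma_1|1\rangle$ vanish, and only the derivative term
survives. In the length form this term is exactly $-\mathcal C$. In the
velocity form the same truncation would give $-\mathcal C/3$. The omitted terms
cancel it in either form. Its nonlogarithmic part is likewise contained in
Eq.~(\ref{f}). Once the amplitude of Ref.~\cite{SPC} is used, the quantity
$\mathcal C_j$ of Refs.~\cite{EJK,JEK} must therefore be set to zero, including
its estimated constant.

\subsection{Corrections to the Detuning}
\label{detuning}

Level shifts that do not depend on the laser are already contained in $\Delta$.
The remaining shifts are $\langle1|\cV R\cV|1\rangle$ and
$\langle2|\cV R\cV|2\rangle$, which include the Bloch--Siegert terms. In a.u.,
let $G_l(\zeta)=(H_l-\zeta)^{-1}$ be the radial Green function, where a prime
removes the resonant state. Absorption and stimulated emission lead to the five
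functions
\begin{align}
\label{five}
\chi_+&=G_1'(-\tfrac18)\,rR_{1S}\,,&\chi_-&=G_1(-\tfrac78)\,rR_{1S}\,,
\nonumber\\
y_+&=G_2(\tfrac14+{\rm i}0)\,rR_{2P}\,,&y_S&=G_0'(-\tfrac12)\,rR_{2P}\,,
\nonumber\\
y_D&=G_2(-\tfrac12)\,rR_{2P}\,.
\end{align}
We denote by $\mathcal M$ the overlap of such a function with its source,
$rR_{1S}$ or $rR_{2P}$. The angular factors for circular polarization give
\begin{align}
\label{Mge}
\mathcal M_g&=\tfrac13\mathcal M(\chi_+)+\tfrac13\mathcal M(\chi_-)\,,
\nonumber\\
\mathcal M_e&=\tfrac25\mathcal M(y_+)+\tfrac13\mathcal M(y_S)
+\tfrac1{15}\mathcal M(y_D)\,.
\end{align}
State $s$ is shifted by $-(\Omega_0/2d_0)^2\mathcal M_s$. From
Appendix~\ref{appB}, $\mathcal M_g=4.29942$ and
$\mathcal M_e=-12.41902+0.67764\,{\rm i}$. Hence
\begin{equation}
\label{Dc}
\Delta_c=\Delta-2.82442\,\frac{\Omega_0^2}{\omega_0}\,,\qquad
\Gamma_I=0.22896\,\frac{\Omega_0^2}{\omega_0}\,.
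\end{equation}

\subsection{Corrections to the Rabi Frequency}
\label{rabi}

For a perturbation $O$ in a.u., we write $[O]$ for the relative change of $d_0$
caused by the first-order changes of both wave functions. These quantities are
derived in Appendix~\ref{appA}. Two of them occur repeatedly:
\begin{align}
\Nd&=[\pi\delta^3(\bm r)]=\tfrac{131}{48}+\ln\tfrac43=3.016849\,,\nonumber\\
\Nr&=[r^{-3}]_e=-\tfrac{19}{72}-\tfrac13\ln\tfrac32=-0.399044\,.
\end{align}
The subscript $e$ restricts the perturbation to the upper state. The first
value is known from Refs.~\cite{IvKa1996,SPC}.

\subsubsection{Relativistic and Recoil Corrections}

Relativistic recoil corrections to the total decay rate were studied in
Ref.~\cite{Ka1997}. Here we need the amplitude for a photon of definite
direction and helicity. To first order in $\xi$, the Breit
Hamiltonian~\cite{BS1957} reads in a.u.
\begin{align}
\frac{H_{\rm B}}{\alpha^2}={}&-\frac{1-3\xi}{8}\,\bm p^4
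+\frac{1-2\xi}{2}\,\pi\delta^3(\bm r)+\frac{\bm L\cdot\bm S}{2r^3}\nonumber\\
&-\frac\xi2\Big(\{\bm p^2,r^{-1}\}-4\pi\delta^3(\bm r)
-\frac{\bm L^2}{r^3}\Big)\,.
\end{align}
The last bracket equals $p^i(\delta^{ij}/r+r^ir^j/r^3)p^j$ by partial
integration. We substitute $\bm p^2=2(H+1/r)$, and $\bm L\cdot\bm S=\frac12$
for $e$. Table~\ref{tabf} then gives
\begin{equation}
\label{HB}
[H_{\rm B}]=-\alpha^2\big(\tfrac5{12}+\tfrac14\ln\tfrac{32}{27}
+\tfrac38\,\xi\big)\,.
\end{equation}

The coupling to the laser is corrected as well. The terms of the multipolar
Hamiltonian~\cite{Pa2004,Pa2008} that connect $S$ and $P$ states at this order
are
\begin{align}
\label{coupling}
\frac{\delta\cV}{-q}={}&\frac{(1-\xi)^3}{6}\,r^ir^jr^kE^i_{,jk}
+\frac{(1-\xi)^2}{6m}\,\{L^i,r^j\}B^i_{,j}\nonumber\\
&+\frac{g_s}{2m}\,S^ir^jB^i_{,j}
+\frac{g_s-1}{2m^2}\,\bm S\cdot(\bm E\times\bm p)\,.
\end{align}
Here $g_s$ is the electron $g$ factor, and $(1-\xi)\bm r$ is the position of
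the electron relative to the center of mass. The R\"ontgen term vanishes in the
frame chosen in Sec.~\ref{mollow}. The other terms linear in the total momentum
need a further multipole order to conserve parity, and enter at relative order
$\alpha^4\xi$.

For the absorbed wave,
$\bm B=-{\rm i}\bm E\propto\bm\epsilon\,{\rm e}^{{\rm i}\omega_{\rm L}z}$. We use
\begin{gather}
\langle e|x_+z^2|g\rangle=\tfrac83\,d_0/(\mu\alpha)^2\,,\qquad
\bm\epsilon\cdot\bm L\,z|g\rangle=-x_+|g\rangle\,,\nonumber\\
\bm\epsilon\cdot\bm S\,|g\rangle=0\,,\qquad
\langle e|\bm\epsilon\cdot\bm p|g\rangle={\rm i}\mu\omega_0d_0\,.
\end{gather}
In units of $\alpha^2$, the four terms of Eq.~(\ref{coupling}) then change
$d_0$ by the relative amounts
\begin{equation}
\label{four}
-\frac{1-3\xi}{16}\,,\quad-\frac{1-3\xi}{16}\,,\quad0\,,\quad
\frac{3(g_s-1)(1-2\xi)}{32}\,.
\end{equation}
We set $g_s=2$ and add Eq.~(\ref{HB}). With the next nonrecoil term from
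Appendix~\ref{appA}, the total is
\begin{align}
\label{R}
\mathcal R={}&-\big(\tfrac{43}{96}+\tfrac14\ln\tfrac{32}{27}\big)(Z\alpha)^2
\nonumber\\
&-0.0832\,(Z\alpha)^4-\tfrac3{16}\,\xi\alpha^2\,.
\end{align}
The Dirac amplitude in Appendix~\ref{appA} confirms the first coefficient
independently.

Reference~\cite{EJK} has $37/96$ in place of $43/96$. The difference is the
orbital magnetic term in Eq.~(\ref{four}). This term is present also at the
antinode of a standing wave, where the magnetic field vanishes but its gradient
does not.

\subsubsection{Hyperfine and Nuclear--Size Corrections}

With nuclear spin $\bm I$ and proton $g$ factor $g_p$, the hyperfine
interaction~\cite{BS1957} is $\frac12g_p\xi\alpha^2$ times
\begin{equation}
\frac{\bm L\cdot\bm I+3(\bm S\cdot\hat{\bm r})(\bm I\cdot\hat{\bm r})
-\bm S\cdot\bm I}{r^3}+\frac{8\pi}{3}\,\bm S\cdot\bm I\,\delta^3(\bm r)\,.
\end{equation}
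Both spins point up in $g$ and in $e$, and $x_+$ does not act on them. Only the
spin-diagonal part
$(L_z+P_2)/(2r^3)+\frac23\pi\delta^3(\bm r)$ therefore contributes, where
$P_2=P_2(\cos\theta)$. In $e$ one has $\langle P_2\rangle=-\frac15$, so this
part reduces to $2/(5r^3)$. In $g$ the tensor term admixes $D$ waves.
Table~\ref{tabf} gives
\begin{equation}
\label{H}
\mathcal H=\tfrac12g_p\,\xi\alpha^2
\big(\tfrac23\Nd+\tfrac{17}{720}+\tfrac25\Nr\big)\,.
\end{equation}
The proton radius $r_p$ produces a further contact potential, which contributes
\begin{equation}
\mathcal P=\tfrac23\,\alpha^2(mr_p)^2\,\Nd\,.
\end{equation}

\subsubsection{Radiative Corrections}
\label{rad}

By Sec.~\ref{self}, the low-energy part is the integral of Eq.~(\ref{f}). It
was evaluated in Eq.~(32) of Ref.~\cite{SPC}:
\begin{equation}
\label{low}
\frac{\delta\Omega}{\Omega_0}=\frac\alpha\pi(Z\alpha)^2
\Big[\frac43\Nd\ln\frac{2\Lambda}{m(Z\alpha)^2}-\frac23\beta\Big]\,,
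\end{equation}
with $\beta=17.759\,359$. The high-energy part consists of the anomalous moment
$g_s-2=\alpha/\pi$ in Eq.~(\ref{coupling}) and the
potential~\cite{SPC,EGS2001}
\begin{align}
\label{high}
\delta V={}&\frac{\alpha(Z\alpha)}{m^2}\Big[\frac43\ln\frac{m}{2\Lambda}
+\frac{38}{45}+Z\alpha\,A_{50}+\frac\alpha\pi B_{40}\Big]\delta^3(\bm r)
\nonumber\\
&+\frac{\alpha(Z\alpha)}{2\pi m^2}\,\frac{\bm L\cdot\bm S}{r^3}\,.
\end{align}
Here $\frac{38}{45}=\frac{10}9-\frac4{15}$ and
$A_{50}=4\pi(\frac{139}{128}-\frac12\ln2)+\frac5{48}\pi$. In both expressions
the last term is vacuum polarization. The two-loop coefficient is
$B_{40}=0.538941$.

The term $A_{50}$ gives the entire correction of relative order
$\alpha(Z\alpha)^3$. To see this, note that the low-energy part is corrected by
higher multipoles and relativistic terms only in steps of $(Z\alpha)^2$. The
odd power arises from momenta of order $m$, whose effect is local. A new local
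operator containing the laser field must be gauge invariant, so the field
enters through covariant derivatives or field strengths. The contact term has
no derivatives, and the Dirac form factor of a real photon is unity. Beyond the
anomalous-moment terms, the first such operator is of the type
$\alpha\,q\bm E\cdot\nabla V/m^3$. Relative to $q\mathcal Ed_0$ it is of order
$\alpha(Z\alpha)^4$. Hence only the contact term enters at order
$\alpha(Z\alpha)^3$, and its coefficient is fixed by the Lamb shift.

The cutoff cancels between Eqs.~(\ref{low}) and~(\ref{high}), and we obtain
\begin{align}
\label{A}
\mathcal A={}&\frac\alpha\pi(Z\alpha)^2\Big\{\Nd\Big[\frac43\ln(Z\alpha)^{-2}
+\frac{38}{45}+Z\alpha\,A_{50}\nonumber\\
&+\frac\alpha\pi B_{40}\Big]-\frac23\beta+\frac14\Nr+\frac3{32}\Big\}\,.
\end{align}
The constant of order $\alpha(Z\alpha)^2$ in the braces is $-9.29802$. The
coefficient of $Z\alpha$ is $29.017$. The two-loop anomalous-moment terms
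amount to about $10^{-12}$ and are dropped. For hydrogen we include the usual
reduced-mass dependence, which is a factor $(\mu/m)^2$ and the logarithm
$\ln[m/(\mu\alpha^2)]$.

The all-order data of Ref.~\cite{Ko2024} provide a test. They give the
self-energy correction to $\langle1S|z|2P_{1/2}\rangle$ as a relative change
$(\alpha/\pi)R_{\rm se}$. For this matrix element we omit vacuum polarization
and the magnetic couplings. We also multiply the two spin-orbit terms in
Eq.~(\ref{A}) by $-2$, the ratio of the values of $\bm L\cdot\bm S$. This gives
\begin{equation}
\label{Rse}
\frac{R_{\rm se}}{(Z\alpha)^2}=\frac43\Nd\ln(Z\alpha)^{-2}-8.47550
+28.030\,Z\alpha\,.
\end{equation}

\begin{table}[t]
\caption{\label{tabcheck}The function $R_{\rm se}$ for $1S$--$2P_{1/2}$.
Column (a) omits the last term of Eq.~(\ref{Rse}), and (b) includes it.
Column (c) adds the estimate $-\Nd(Z\alpha)^4\ln^2(Z\alpha)^{-2}$. No parameter
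is fitted.}
\begin{ruledtabular}
\begin{tabular}{rcccl}
$Z$ & (a) & (b) & (c) & Ref.~\cite{Ko2024}\\
\hline
2 & 0.00544 & 0.00553 & 0.00552 & 0.00550(2)\\
3 & 0.01067 & 0.01097 & 0.01093 & 0.01091(1)\\
4 & 0.01700 & 0.01770 & 0.01759 & 0.01759(1)\\
5 & 0.02418 & 0.02554 & 0.02530 & 0.02530(1)\\
10 & 0.06701 & 0.07790 & 0.07556 & 0.07551(2)
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tabcheck} shows that the new term removes most of the deviation. The
residue matches the estimate obtained by treating the double logarithm of the
Lamb shift, $A_{62}=-1$~\cite{EGS2001}, as a contact term too. We have not
derived that estimate, and in the final result we use it only as an
uncertainty. The older numerical data of Ref.~\cite{SPC} suggested a constant
larger by $0.3$. This would raise the entries for $Z=5$ by $0.0004$, forty
times the error of the new data. We therefore adopt the analytic constant
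without the 20\% error assigned in Ref.~\cite{EJK}.

\subsubsection{Third Order in the Laser Field}

At the accuracy now reached, terms of relative order $\eta^2$ matter. In
quasi-degenerate perturbation theory~\cite{SR1980}, the third-order
off-diagonal element is
\begin{equation}
\langle2|\cV R\cV R\cV|1\rangle
-\frac{\Omega_0}{4}\sum_{i=1}^2\langle i|\cV R^2\cV|i\rangle\,.
\end{equation}
The first term contains three paths, along which the orbital magnetic quantum
number runs through $(0,1,2,1)$, $(0,1,0,1)$ and $(0,-1,0,1)$. In terms of the
functions~(\ref{five}), their sum is proportional to
\begin{equation}
T=\frac{\tfrac25\langle y_+|r|\chi_+\rangle
+\langle\tfrac13y_S+\tfrac1{15}y_D|r|\chi_++\chi_-\rangle}{\sqrt3\,d_0}\,.
\end{equation}
Radial products are taken without complex conjugation. The second term is given
by Eq.~(\ref{Mge}) with $\mathcal M$ replaced by
$\dot{\mathcal M}=d\mathcal M/d\zeta$. Appendix~\ref{appB} yields the real
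parts $T=36.15$, $\dot{\mathcal M}_g=32.35$ and $\dot{\mathcal M}_e=221.35$.
The Rabi frequency thus acquires the relative correction $\mathcal K\eta^2$,
where in a.u.
\begin{equation}
\label{K}
\mathcal K=\frac{\omega_0^2}{4d_0^2}
\big[T-\tfrac12(\dot{\mathcal M}_g+\dot{\mathcal M}_e)\big]=-5.75\,.
\end{equation}

\section{NUMERICAL DATA FOR THE HYDROGEN $1S$--$2P_{3/2}$ TRANSITION}
\label{num}

We use $\alpha^{-1}=137.035\,999\,18$, $\xi=5.446\,170\times10^{-4}$,
$g_p=5.585\,695$, $r_p=0.841$~fm and $\Gamma/2\pi=99.71$~MHz. Then
$\omega_0/2\pi=2.466\,038\times10^{15}$~Hz. The corrected Rabi frequency is
\begin{subequations}
\label{final}
\begin{gather}
\Omega=\Omega_0\,\big(1+\hat\Omega+\mathcal K\eta^2\big)\,,\\
\hat\Omega=\mathcal R+\mathcal H+\mathcal P+\mathcal A
=-22.1984(25)\times10^{-6}\,.
\end{gather}
\end{subequations}
The individual terms are listed in Table~\ref{tabamp}. Together with
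Eqs.~(\ref{nu}), (\ref{Dc}) and~(\ref{K}), this determines the sidebands for
$\Gamma\ll\Omega_0\ll\omega_0$ and $|\Delta|\lesssim\Omega_0$.

\begin{table}[t]
\caption{\label{tabamp}Contributions to $\hat\Omega$ in units of $10^{-9}$.}
\begin{ruledtabular}
\begin{tabular}{llr}
Effect & Order & Value\\
\hline
Relativistic & $(Z\alpha)^2$ & $-26\,114.01$\\
 & $(Z\alpha)^4$ & $-0.24$\\
Recoil & $\xi(Z\alpha)^2$ & $-5.44$\\
Hyperfine & $g_p\,\xi(Z\alpha)^2$ & $151.89$\\
Nuclear size & $(Z\alpha\,mr_p)^2$ & $0.51$\\
One loop & $\alpha(Z\alpha)^2$ & $3\,742.24$\\
 & $\alpha(Z\alpha)^3$ & $26.16$\\
Two loops & $\alpha^2(Z\alpha)^2$ & $0.47$\\
Not calculated & $\alpha(Z\alpha)^4$ & $\pm2.0$\\
 & $\xi(Z\alpha)^3$ & $\pm1.5$\\
\hline
Total & & $-22\,198.4(2.5)$
\end{tabular}
\end{ruledtabular}
\end{table}

The uncertainties are estimates of omitted orders. The double logarithm in
column (c) of Table~\ref{tabcheck} amounts to $1.9\times10^{-9}$ at $Z=1$. The
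Salpeter recoil correction shifts the $1S$ level by 2.4~MHz~\cite{EGS2001}, and
a contact potential of this strength changes $d_0$ by $1.1\times10^{-9}$. We
round both figures up and add them in quadrature. To the light shift we assign
a relative uncertainty of $3\times10^{-4}$, which covers corrections of order
$\alpha^2$ and $\Delta/\omega_0$.

For parameters close to those of Ref.~\cite{EJK}, namely
$\Omega_0/2\pi=100$~GHz and $\Delta/2\pi=5$~GHz, we find
\begin{equation}
\label{pred}
\nu/2\pi=100.122\,129\,3(3)~{\rm GHz}\,.
\end{equation}
Table~\ref{tabnu} shows how this value is built up, and includes a second
example with a weaker field.

\begin{table}[t]
\caption{\label{tabnu}Sideband frequency $\nu/2\pi$ in kHz for
$\Delta=\Omega_0/20$. The corrections are applied in the order listed.}
\begin{ruledtabular}
\begin{tabular}{lrr}
$\Omega_0/2\pi$ & 100 GHz & 10 GHz\\
\hline
$(\Omega_0^2+\Delta^2)^{1/2}$ & $100\,124\,921.97$ & $10\,012\,492.197$\\
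Amplitude $\hat\Omega$ & $-2\,217.07(25)$ & $-221.707(25)$\\
Light shift & $-571.31(17)$ & $-5.719(2)$\\
Cubic term & $-0.94$ & $-0.001$\\
Damping & $-3.35$ & $-31.208$\\
\hline
Total & $100\,122\,129.3(3)$ & $10\,012\,233.562(25)$
\end{tabular}
\end{ruledtabular}
\end{table}

The uncertainty of Eq.~(\ref{pred}) is 200 times smaller than that quoted in
Ref.~\cite{EJK}. The central values cannot be compared directly, because the
polarization and the reference point of the detuning differ. Within the present
configuration, keeping $\mathcal C_j$ would lower $\nu/2\pi$ by 121~kHz.
Omitting the magnetic term would raise it by 332~kHz, and omitting
$\mathcal H$ would lower it by 15~kHz.

\section{DISCUSSION AND SUMMARY}
\label{disc}

We have evaluated the one-loop shift of laser-dressed states with all atomic
levels and the counter-rotating terms retained. To all orders in the laser
field, its logarithm is governed by the density at the nucleus,
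Eq.~(\ref{bethe}). To first order in the Rabi frequency and the detuning, the
whole shift is fixed by the bare Lamb shifts and the on-shell transition
amplitude, Eqs.~(\ref{main}) and~(\ref{f}).

This changes the interpretation of a precision measurement of the Mollow
spectrum. At order $\alpha(Z\alpha)^2$ there is no radiative effect that
distinguishes the dressed-state basis from the bare one. The sidebands measure
the same on-shell amplitude that governs spontaneous emission. This conclusion
applies equally to the $1S$--$3P$ transitions of Ref.~\cite{JEK}.

For the closed $1S$--$2P_{3/2}$ transition, the nonrecoil one-loop correction
is now complete through order $\alpha(Z\alpha)^3$. With the relativistic,
recoil, hyperfine and cubic terms, the estimated relative uncertainty of the
sideband frequency is $3\times10^{-9}$. It is limited mainly by the orders
$\alpha(Z\alpha)^4$ and $(Z\alpha)^3m/M$. The constant $\beta$ is taken from
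Ref.~\cite{SPC}. We have tested it against independent data but have not
recalculated it.

The prediction refers to a given field amplitude and detuning in the frame of
the atom. An experiment would have to calibrate the field, and to model the
Doppler shifts caused by photon recoil or the effects of a trap. These
requirements are severe and are not addressed here.

\appendix

\section{PERTURBED WAVE FUNCTIONS AND THE DIRAC AMPLITUDE}
\label{appA}

We use a.u. and the method of Dalgarno and Lewis~\cite{DL1955}. Both radial
functions are of the form $r^{n-1}{\rm e}^{-r/n}$. A central perturbation $O$
changes $\psi_s$ by $(f_s-\langle f_s\rangle_s)\psi_s$, where
\begin{equation}
-\tfrac12f_s''-\Big(\frac nr-\frac1n\Big)f_s'=\langle O\rangle_s-O\,.
\end{equation}
Let $\langle\cdot\rangle_t$ be the average with the weight
$\psi_e^*x_+\psi_g/d_0$, whose radial part is proportional to
$r^4{\rm e}^{-3r/2}$. Then
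\begin{equation}
[O]=\sum_{s=g,e}\big(\langle f_s\rangle_t-\langle f_s\rangle_s\big)\,.
\end{equation}
For $f=r$, $\ln r$ and $1/r$, the differences of the two averages are
\begin{align}
s=g:&\quad\tfrac{11}6\,,\quad\tfrac7{12}+\ln\tfrac43\,,\quad-\tfrac58\,,
\nonumber\\
s=e:&\quad-\tfrac53\,,\quad-\ln\tfrac32\,,\quad\tfrac18\,.
\end{align}

The solutions in Table~\ref{tabf} can be verified by substitution. For
$\{H,r^{-1}\}$ we write $\{H-E_s,r^{-1}\}+2E_s/r$. The first part gives
$f_s=-1/r$, and $O=1/r$ gives $f_s=r/n$. For the last row, $f_g=h(r)P_2$ with
\begin{equation}
-\tfrac12h''-(r^{-1}-1)h'+3h/r^2=-r^{-3}\,,
\end{equation}
and we use $\langle r^{-1}\rangle_t=\frac38$ and
$\langle P_2\rangle_t=-\frac15$.

\begin{table*}[t]
\caption{\label{tabf}First-order changes of the wave functions and of the
dipole amplitude.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$O$ & $f_g$ & $f_e$ & $[O]$\\
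\hline
$\pi\delta^3(\bm r)$ & $r+\ln r-1/(2r)$ & $0$ & $\Nd$\\
$r^{-2}$ & $2r+2\ln r$ & $r/6+\frac23\ln r$ &
$\frac{41}9+2\ln\frac43-\frac23\ln\frac32$\\
$\{H,r^{-1}\}$ & $-r-1/r$ & $-r/8-1/r$ & $-\frac98$\\
$r^{-3}$ on $e$ & & $r/12+\frac13\ln r-1/r$ & $\Nr$\\
$P_2/r^3$ on $g$ & $-[\frac19+1/(3r)]P_2$ & & $\frac{17}{360}$
\end{tabular}
\end{ruledtabular}
\end{table*}

For a static nucleus, the relativistic amplitude can be found to all orders in
$Z\alpha$. We return to natural units. For $n=1,2$, the two Dirac states are
\begin{equation}
\psi_n=C_n\,r^{\gamma_n-n}{\rm e}^{-Z\alpha mr/n}
\begin{pmatrix}1\\{\rm i}s_n\bm\sigma\cdot\hat{\bm r}\end{pmatrix}
(x+{\rm i}y)^{n-1}|\!\uparrow\rangle\,,
\end{equation}
with $\gamma_n=[n^2-(Z\alpha)^2]^{1/2}$ and $s_n=Z\alpha/(n+\gamma_n)$. The
on-shell amplitude is
$d=\langle e|\bm\alpha\cdot\bm\epsilon\,{\rm e}^{{\rm i}\omega z}|g\rangle
/({\rm i}\omega)$, where $\omega=m(\gamma_2/2-\gamma_1)$. Since
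$\bm\sigma\cdot\bm\epsilon\,|\!\uparrow\rangle=0$, only the lower component of
$g$ contributes. With $\gamma=\gamma_1+\gamma_2$ and $\lambda=3Z\alpha m/2$,
the angular integration gives
\begin{equation}
d=\frac{8\pi\sqrt2\,s_1C_1C_2}{\omega}\int_0^\infty\!dr\,r^\gamma
{\rm e}^{-\lambda r}\,\frac{j_1(\omega r)}{\omega r}\,.
\end{equation}
We integrate the series of $j_1$ and insert the normalization constants.
Writing $x!$ for the gamma function of $x+1$, we obtain
\begin{align}
\frac d{d_0}={}&\frac{(Z\alpha)^2\,2^{\gamma_1-1}(2/3)^{\gamma-3}\,\gamma!}
{8(\gamma_2-2\gamma_1)}\nonumber\\
&\times\Big[\frac{24(2+\gamma_2)}{(1+\gamma_1)(2\gamma_1)!\,(2\gamma_2)!}
\Big]^{1/2}\nonumber\\
&\times{}_2F_1\Big(\frac{\gamma+1}2,\frac{\gamma+2}2;\frac52;
-\frac{\omega^2}{\lambda^2}\Big)\,.
\end{align}
Expansion of the logarithm gives
\begin{equation}
\ln\frac d{d_0}=-\big(\tfrac{43}{96}+\tfrac14\ln\tfrac{32}{27}\big)(Z\alpha)^2
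-0.20345\,(Z\alpha)^4+\dots\,,
\end{equation}
from which the nonrecoil terms of Eq.~(\ref{R}) follow.

\section{EVALUATION OF THE OFF--RESONANT MATRIX ELEMENTS}
\label{appB}

In a.u., the functions $\phi_j=r^l{\rm e}^{-r/2}L_j^{2l+1}(r)$ obey
$(H_l+\frac18)\phi_j=(j+l-1)\phi_j/(2r)$. The Coulomb problem is tridiagonal in
this basis~\cite{YR1975}. To solve $(H_l-\zeta)y=S$, we write
$y=C\sum_ja_j\phi_j$ and $2rS=C\sum_j\sigma_j\phi_j$. With
$\tau=-2\zeta-\frac14$, the Laguerre recurrence gives
\begin{align}
\label{rec}
\sigma_j={}&[\,j+l-1+\tau(2j+2l+2)\,]\,a_j\nonumber\\
&-\tau j\,a_{j-1}-\tau(j+2l+2)\,a_{j+1}\,.
\end{align}
We take $C=256/243$ for $\chi_\pm$ and $C=1/\sqrt{24}$ for the other three
functions. For the reduced Green functions, the resonant state is projected out
of the source and of the solution. The sources are
\begin{align}
\chi_-:\ \sigma_j&=(2-j)3^{-j}\,,\nonumber\\
\chi_+:\ \sigma_j&=(2-j)3^{-j}-2\delta_{j0}+\tfrac12\delta_{j1}\,,\nonumber\\
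y_+,y_D:\ \sigma_j&=12\delta_{j0}-2\delta_{j1}\,,\nonumber\\
y_S:\ \sigma_j&=48\delta_{j0}-72\delta_{j1}+48\delta_{j2}-12\delta_{j3}
\nonumber\\
&\quad-2^{15}3^{-7-j}(1-j)\,.
\end{align}

For $\chi_+$ one has $\tau=0$. Its coefficients are $a_0=a_1=\frac56$ and
$a_j=(2-j)/(j\,3^j)$ for $j\ge2$. For $\chi_-$, $y_S$ and $y_D$ we select the
solution of Eq.~(\ref{rec}) that decreases geometrically.

For the outgoing wave $y_+$ we need one initial value. We take it from the
closed form in Appendix~B of Ref.~\cite{EJK}. With $t=(-8\zeta)^{-1/2}$, the
$D$-wave element is
\begin{align}
\label{closed}
\mathcal M={}&\frac{16\,t^2X(t)}{3(t-1)^7(t+1)^5}
-\frac{2^{16}\,t^{11}(4t^2-1)}{3(t^2-1)^7}\nonumber\\
&\times{}_2F_1\Big(1,-2t;1-2t;\frac{(1-t)^2}{(1+t)^2}\Big)\,,\nonumber\\
X={}&-45+90t+165t^2-420t^3-174t^4+768t^5\nonumber\\
&-34t^6-700t^7-37t^8-1274t^9+4733t^{10}\,.
\end{align}
At $\zeta=\frac14+{\rm i}0$ one has $t={\rm i}/\sqrt2$, and the hypergeometric
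function equals $0.519988+0.019514\,{\rm i}$. The relations
$a_0=12-\tau\mathcal M/5$ and $a_0-a_1=\mathcal M/30$ then start the
recurrence. Differentiation of Eq.~(\ref{closed}) gives
$\dot{\mathcal M}(y_+)$. For the other four functions,
$\dot{\mathcal M}$ is the squared norm.

All remaining integrals reduce to rapidly converging sums. One applies
$L_j^a=L_j^{a+1}-L_{j-1}^{a+1}$ until both polynomials have the upper index
that matches the power of $r$, and then uses
\begin{equation}
\int_0^\infty dr\,r^a{\rm e}^{-r}L_i^aL_j^a=\delta_{ij}\,\frac{(j+a)!}{j!}\,.
\end{equation}
The results are given in Table~\ref{tabrad}.

\begin{table*}[t]
\caption{\label{tabrad}Leading expansion coefficients and radial integrals in
a.u. For $y_+$ the real parts are listed, and
${\rm Im}\,\mathcal M(y_+)=1.69409$. The last two columns are divided by
$\sqrt3\,d_0$.}
\begin{ruledtabular}
\begin{tabular}{crrrrrrrr}
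 & $a_0$ & $a_1$ & $a_2$ & $a_3$ & $\mathcal M$ & $\dot{\mathcal M}$ &
$\langle y|r|\chi_+\rangle$ & $\langle y|r|\chi_-\rangle$\\
\hline
$\chi_+$ & $0.83333$ & $0.83333$ & $0$ & $-0.01235$ & $9.30448$ & $92.62$ & &\\
$\chi_-$ & $0.45805$ & $0.12472$ & $0.03024$ & $0.00546$ & $3.59379$ & $4.42$
& &\\
$y_+$ & $-3.66099$ & $-0.18077$ & $0.00432$ & $0.04843$ & $-104.40657$ &
$364.07$ & $561.8$ &\\
$y_S$ & $0.68373$ & $-21.78337$ & $2.72760$ & $-0.66265$ & $74.87928$ &
$198.25$ & $-526.6$ & $45.9$\\
$y_D$ & $2.13634$ & $-0.05558$ & $-0.00894$ & $-0.00175$ & $65.75773$ &
$144.64$ & $-467.1$ & $42.1$
\end{tabular}
\end{ruledtabular}
\end{table*}

The other four values of $\mathcal M$ agree with the closed forms of
Ref.~\cite{EJK}. With the angular factors for linear polarization, those closed
forms give $6.5398-0.23532\,{\rm i}$ for the coefficient $\mathcal D$ defined
there. The imaginary part agrees with the value in the e-print. The real part
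is quoted there as $6.2148$, and we have not traced this difference. That
coefficient does not enter our results.

\end{document}
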